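\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\oX}{\overline{\mathbf{X}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hG}{\hat{\mathbb{G}}_{\mathrm{a}}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title[Differential characters over ramified bases]{Differential characters of abelian schemes over arbitrarily ramified bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian scheme of dimension $g$ over a $p$-adically complete discrete valuation ring $R$ with perfect residue field, Frobenius lift $\phi$ and ramification index $e$. With no condition on $p$ or $e$, we prove that the arithmetic differential characters of $A$ form a free $R\{\phi^*\}$-module of rank $g$, with a basis of order at most $6g^2-4g$, and that the Borger--Saha module $\bH(A)$ is free of rank at most $2g$. The order bound $g+1$ was known for $e\le p-2$. We show that it is attained for every $g$, persists for $e=p-1$, and fails for every $e\ge p$. For large $e$, characters of order $cg^2/\log g$ can be necessary, so the quadratic bound is optimal up to a logarithm.
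\end{abstract}

\maketitle

\section{Introduction}

Manin attached to an abelian variety over a differential field certain additive differential operators, which can be read as homomorphisms from its jet spaces to the additive group. Buium \cite{bui95} found a $p$-adic counterpart, in which a lift of Frobenius takes the place of the derivation. Let $R$ be a complete discrete valuation ring of mixed characteristic, with uniformizer $\pi$, fraction field $K$, perfect residue field $k$ and absolute ramification index $e$. Let $\phi$ be a lift to $R$ of the $q$-power Frobenius of $k$. An abelian scheme $A$ of dimension $g$ over $R$ has arithmetic jet spaces $J^nA$, and its differential characters of order at most $n$ are the elements of
$$
\bX_n(A)=\Hom(J^nA,\hG).
$$
Their union $\bX_\infty(A)$ is a left module over the twisted polynomial ring $R\{\phi^*\}$.

Borger and Saha \cite{BS}, refining a theorem of Buium, proved that $\bX_\infty(A)\otimes K$ has a $K\{\phi^*\}$-basis of $g$ characters of order at most $g+1$. They deduced that the module
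$$
\bH(A)=\varinjlim_n\Hom(N^n,\hG)\big/\phi^*\bX_\infty(A),\qquad N^n=\ker(J^nA\to A),
$$
has rank at most $2g$. Pandit and Saha \cite[theorems 1.5 and 1.6]{PS} made both results integral: $\bX_\infty(A)$ is free over $R\{\phi^*\}$ on $g$ characters of order at most $g+1$, and $\bH(A)$ is free over $R$. More recently, $\bH(A)\otimes K$ has been identified with the subisocrystal of crystalline cohomology generated by the Hodge filtration \cite{GPS,Pa,MS}.

The structure theorems of \cite{BS} and \cite{PS} assume $e\le p-2$, which makes $N^1$ isomorphic to $\hG^g$. In particular they exclude $p=2$. Borger and Saha suggested that the assumption might be removable, and they asked whether $g+1$ is the best bound. This paper addresses both points. Our main result, proved in section~\ref{sec-free}, has no hypothesis on $p$, $q$ or $e$.

\begin{theorem}\label{main}
For any abelian scheme $A$ of dimension $g$ over $R$, the $R\{\phi^*\}$-module $\bX_\infty(A)$ is free of rank $g$. It has a basis of characters of order at most
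$$
g+1\quad\text{if } e\le p-1,\qquad\qquad 6g^2-4g\quad\text{in general.}
$$
The $R$-module $\bH(A)$ is free of rank between $g$ and $2g$.
\end{theorem}

For $g=1$ the general bound is $2$, so the integral generation theorem of \cite{BS} for elliptic curves holds over every $R$. After tensoring with $K$, the bound $g+1$ also holds over every $R$ (corollary~\ref{rational}). Over $R$ itself it does not. In section~\ref{sec-sharp} we show that neither the number $g+1$ nor the range $e\le p-1$ can be improved.

\begin{theorem}\label{sharp}
Suppose that $q=p$ and that $k$ is algebraically closed.
\begin{enumerate}
\item For every $g\ge1$ there is a projective abelian scheme $A$ of dimension $g$ over $R$ such that $\bX_g(A)$ does not generate $\bX_\infty(A)\otimes K$ over $K\{\phi^*\}$.
\item Suppose $e\ge p$, and let $g\ge2$ be the least integer with $e\le p^{g+1}-g$. For the same $A$, the module $\bX_{2g-1}(A)$ does not generate $\bX_\infty(A)$ over $R\{\phi^*\}$.
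\end{enumerate}
Hence $\bX_\infty(A)$ is generated in order at most $\dim A+1$ for all $A$ over $R$ if and only if $e\le p-1$.
\end{theorem}

One might now expect the true general bound to be $2g$. In section~\ref{sec-quad} we show that there is no linear bound.

\begin{theorem}\label{quad}
There is an absolute constant $c>0$ with the following property. For every $p$ and every $g\ge2$ there are a finite extension $R$ of $W(\Fbar)$, with a lift of the $p$-power Frobenius, and a projective abelian scheme $A$ of dimension $g$ over $R$, such that $\bX_\infty(A)$ is not generated by characters of order at most $cg^2/\log g$.
\end{theorem}

Let us describe the method. A character is a linear combination of Frobenius twists of the formal logarithm of $A$. We show that its integrality amounts to the integrality of the moments of certain finite measures, supported at points of valuation $1,p,p^2,\dots$. Growth estimates for the logarithm show that only $6g+2$ of these points matter modulo $\pi$, however large $e$ is. A dimension count then bounds the orders, and a lifting argument gives a basis. For the lower bounds we build formal groups whose measures we can prescribe.

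A factor of $\log g$ remains between theorems~\ref{main} and~\ref{quad}, and we do not know which gives the true rate of growth.

\section{Notation}

The following notation is fixed throughout.
\begin{align*}
q&=p^f,\text{ with $p$ any prime and } f\ge1\\
R&=\text{a complete discrete valuation ring of characteristic $0$}\\
K,\ k&=\text{its fraction field and its residue field, perfect of characteristic $p$}\\
\pi&=\text{a uniformizer of $R$}\\
v,\ |\cdot|&=\text{the valuation with $v(\pi)=1$, and an associated absolute value}\\
e&=v(p),\text{ which is arbitrary}\\
\phi&=\text{an endomorphism of $R$ with $\phi(x)\equiv x^q \bmod \pi$}\\
A&=\text{a $\pi$-formal abelian scheme over $R$ of dimension $g\ge1$}\\
\bX_n,\ \bX&=\bX_n(A),\ \bX_\infty(A)\\
M_K,\ \overline M&=K\otimes_RM,\ M/\pi M,\text{ for an $R$-module $M$}
\end{align*}
The map $\phi$ preserves $v$ and is bijective. We write $\tau$ for $\phi^*$, so that $\tau a=\phi(a)\tau$ in $K\{\tau\}$. The absolute value of a vector, linear form, polynomial or power series is the supremum of those of its coefficients, and its valuation is defined accordingly. For a vector $x$, the power $x^m$ is taken coordinatewise.

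\section{Symbols of differential characters}

\subsection{The logarithm}
By a theorem of Cartier \cite[\S\S15--16]{Haz}, the formal group $\hat A$ has coordinates $x$ in which its logarithm is the column vector
$$
\ell(x)=\sum_{r\ge0}b_r\,x^{p^r},\qquad b_r\in \mathrm{Mat}_{g\times g}(K),\quad b_0=1 .
$$
We fix such coordinates. The next lemma bounds the growth of the $b_r$ from both sides.

\begin{lemma}\label{growth}
Let $a\in K^g$ be a nonzero row vector.
\begin{enumerate}
\item For $r\ge1$ we have $v(ab_r)\ge\min_{r'<r}v(ab_{r'})-e$. In particular $v(b_r)\ge-re$.
\item For an integer $t\ge1$ put $\psi(t)=\min_r\,(v(ab_r)+tp^r)$. Then $\psi(p^{2g}t)\ge\psi(t)+e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $\epsilon$ be a standard basis vector, and take the terms of degree $p^r$ in the identity $a\ell(s\epsilon+_{\hat A}t\epsilon)=a\ell(s\epsilon)+a\ell(t\epsilon)$. They express
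$$
ab_r\epsilon\,\big((s+t)^{p^r}-s^{p^r}-t^{p^r}\big)
$$
as an $R[s,t]$-linear combination of the entries of the $ab_{r'}$ with $r'<r$. The coefficient $\binom{p^r}{p^{r-1}}$ has valuation $e$.

(2): The number $\psi(t)$ is the least value of $v(a\ell(x))$ for $x\in\overline K^g$ with $v(x)\ge t$. Choose $x$ with $v(x)\ge p^{2g}t$ attaining $\psi(p^{2g}t)$. Multiplication by $p$ on $\hat A$ is finite and flat of degree at most $p^{2g}$. Since $\overline K$ has infinite residue field, there is a linear form $l$ with integral coefficients such that $v(l(y))=v(y)$ for each $y$ with $[p]y=x$. The norm of $l$ along $[p]$ is a power series with integral coefficients. It vanishes at $0$, because $[p]0=0$ and $l(0)=0$. Evaluating it at $x$ gives $\sum_{[p]y=x}v(y)\ge v(x)$. So one of these points has $v(y)\ge t$, and it satisfies $a\ell(y)=a\ell(x)/p$.
\end{proof}

\subsection{Jet spaces}
The spaces $J^nA$ are defined by their universal property for $\pi$-derivations and do not depend on the choice of $\pi$. We use the following standard facts, none of which involves a condition on $e$. See \cite[\S1]{bui95}, \cite{BPS} and \cite[\S\S3, 4 and 7]{BS}.

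(a) Each $J^nA$ is a smooth $\pi$-formal group scheme. The projections $J^nA\to J^mA$ are smooth surjections whose kernels are affine spaces. The ghost components are homomorphisms $w_i:J^nA\to A^{\phi^i}$, for $0\le i\le n$, and are trivial on $N^n$ modulo $\pi$. Over $K$, they identify the formal group of $J^nA$ with $\prod_i\hat A^{\phi^i}$.

(b) Let $B$ be a flat $\pi$-adically complete $R$-algebra with a Frobenius lift extending $\phi$. There is a functorial homomorphism $\nabla:A(B)\to J^nA(B)$ with $w_i(\nabla y)=\phi^i(y)$. For $B=R'$, the completed maximal unramified extension of $R$, it induces an isomorphism $A(R'/\pi^{n+1})\simeq J^nA(\bar k)$ over $A(\bar k)$.

(c) There is an exact sequence
\begin{equation}\label{ext}
0\to\bX_n\to\Hom(N^n,\hG)\to H^1(A,\mathcal O_A)\simeq R^g .
\end{equation}

By (a), a character $\Theta\in\bX_n$ is determined by its expansion along the identity, which has the form $\sum_{i=0}^na_i\ell^{\phi^i}(w_i)$ with row vectors $a_i\in K^g$. Such expansions go back to Buium \cite{bui95,bui97}; for ramified rings see also \cite{BM}. We identify $\Theta$ with its \emph{symbol}
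$$
P=\sum_ia_i\tau^i\in K\{\tau\}^g .
$$
This makes $\bX$ an $R\{\tau\}$-submodule of $K\{\tau\}^g$. If $a_n=0$, then $\Theta$ vanishes on the kernel of $J^nA\to J^{n-1}A$. Hence $\bX_n$ consists exactly of the elements of $\bX$ of degree at most $n$.

\begin{lemma}\label{rank}
We have $\rk\bX_n\ge(n-1)g$. Consequently $\bX_K$ has codimension at most $2g$ in $K\{\tau\}^g$, and $\bX_n/\bX_{n-1}$ has rank $g$ for large $n$.
\end{lemma}

\begin{proof}
On $N^n$ the coordinates of $w_1,\dots,w_n$ are divisible by $\pi$. So the series $\ell^{\phi^i}(w_i)$ converge in $\mathcal O(N^n)_K$ and give $ng$ independent elements of $\Hom(N^n,\hG)_K$. Now apply (\ref{ext}).
\end{proof}

\subsection{An integrality criterion}
For $j\ge0$ and $0\le t<f$, put
$$
L_{j,t}=\sum_{u\ge0}b_{fu+t}\,\pi^{jp^{fu+t}}\tau^u .
$$
For $P=\sum a_i\tau^i\in K\{\tau\}^g$, the coefficient of $\tau^u$ in $PL_{j,t}$ is $S_{j,fu+t}$, where
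\begin{equation}\label{moments}
S_{j,s}=\sum_{fi+r=s}y_{i,r}\,z_{i,r}^{\,j},\qquad y_{i,r}=a_i\phi^i(b_r),\quad z_{i,r}=\phi^i(\pi)^{p^r}.
\end{equation}
These are the moments mentioned in the introduction. Define
$$
\|P\|=\sup_{j\ge1,\ t}|PL_{j,t}| .
$$
By lemma~\ref{growth}(1), the coefficients of $L_{j,t}$ tend to zero for $j\ge 1$, and $\|P\|$ is finite. Twisted power series over $k$ form a domain, so $\|QP\|=|Q|\,\|P\|$ for $Q\in K\{\tau\}$.

\begin{proposition}\label{criterion}
If $P\in\bX$, then $S_{j,s}\in R^g$ for all $j,s\ge0$. Moreover
$$
\bX=\{P\in\bX_K:\ \|P\|\le1\}.
$$
\end{proposition}

\begin{proof}
Let $\Theta\in\bX_n$ have symbol $P$. Give $R[[x]]$ the Frobenius lift $x\mapsto x^q$. By (b),
\begin{equation}\label{value}
\Theta(\nabla(\pi^jx))=\sum_sS_{j,s}\,x^{p^s}
\end{equation}
lies in $R[[x]]$. This proves the first assertion. For the second, it remains to show that $\|P\|<1$ implies $\Theta\in\pi\bX$.

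For $j\ge1$ the point $\pi^jx$ is defined over the $\pi$-adic completion of $R[x]$. We may therefore specialize $x$ in (\ref{value}) to a vector $[\xi]$ of Teichm\"uller elements of $R'$. If $\|P\|<1$, we find that $\Theta(\nabla(\pi^j[\xi]))\in\pi R'$. The points $\pi^j[\xi]$ with $j\ge1$ generate the kernel of $A(R'/\pi^{n+1})\to A(\bar k)$. By (b), the reduction of $\Theta$ vanishes on $N^n(\bar k)$. It then factors through the abelian variety $A_{\bar k}$, so it is zero. Since $J^nA$ is flat, $\Theta/\pi$ is a character.
\end{proof}

\section{Characters modulo $\pi$}

Let $\rho\ge0$ be the least integer with $e<p^{\rho+1}-p^\rho$. If $\rho\ge1$, then $p^{\rho-1}\le e$ and $p^\rho\le2e$. The following proposition says that few of the terms in (\ref{moments}) survive modulo $\pi$.

\begin{proposition}\label{window}
Let $P\in\bX$ be nonzero, and put $u_{i,r}=v(y_{i,r}z_{i,r})=v(y_{i,r})+p^r$. Then $u_{i,r}>-p^\rho$ for all $i$ and $r$. Moreover $u_{i,r}>0$ unless
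$$
i\ge1\qquad\text{and}\qquad\rho-6g\le r\le\rho+1 .
$$
\end{proposition}

\begin{proof}
Since $v(y_{i,r})=v(\phi^{-i}(a_i)b_r)$, lemma~\ref{growth} applies for each fixed $i$. Let $m$ be the minimum of the $u_{i,r}$, and choose $(i,r)$ attaining it with $r$ maximal. If $r\ge1$, lemma~\ref{growth}(1) gives $m-p^r\ge m-p^{r-1}-e$. Hence $r\le\rho$.

Put $s=fi+r$. By proposition~\ref{criterion}, for every $N\in R[Z]$ we have
\begin{equation}\label{test}
\sum_{fi'+r'=s}y_{i',r'}N(z_{i',r'})\in R^g .
\end{equation}
Take $N=Z\prod(Z-z_{i',r'})$, the product being over the pairs with $fi'+r'=s$ and $r'<r$. Let $c$ be the sum of the $p^{r'}$ over these pairs, so that $c<p^r$. In (\ref{test}) the terms with $r'<r$ vanish, and the others have valuation $u_{i',r'}+c$. The term $(i,r)$ is strictly the largest. Therefore $m\ge-c>-p^\rho$.

Next take $i=0$ and any $r$, and use the same product without the factor $Z$. Only the term $(0,r)$ remains in (\ref{test}). So $v(y_{0,r})\ge-c>-p^r$, that is, $u_{0,r}>0$.

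Suppose $r=\rho+d$ with $d\ge2$. Iterating lemma~\ref{growth}(1) gives $v(y_{i,r})\ge m-p^\rho-de$. Hence
$$
u_{i,r}>p^\rho\big(p^d-2-d(p-1)\big)\ge0 .
$$

Finally suppose $r<\rho-6g$. Three applications of lemma~\ref{growth}(2) give
$$
v(y_{i,r})+p^{6g+r}\ge m+3e>e\ge p^{\rho-1}\ge p^{6g+r},
$$
so again $u_{i,r}>0$.
\end{proof}

Taking $r=0$, we see that the coefficients $a_i$ of the elements of $\bX$ are uniformly bounded. In particular each $\bX_n$ is a finite free $R$-module. It is saturated in $\bX$, so $\oX_n\subset\oX$. Put
$$
\omega=\begin{cases}0&\text{if } e\le p-1,\\ \min(6g+1,\rho+1)&\text{otherwise.}\end{cases}
$$

\begin{proposition}\label{count}
The $k\{\tau\}$-module $\oX$ is torsion free. If $n\ge g+1+(g-1)\omega$, then $\oX_n$ contains $g$ elements that are linearly independent over $k\{\tau\}$.
\end{proposition}

\begin{proof}
We first embed the $k\{\tau\}$-module $\oX$ in a product of copies of $k\{\tau\}$, in such a way that each coordinate maps $\oX_n$ into a $k$-space of dimension at most $n+\omega$.

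If $e\ge p$, take as coordinates the entries of the $PL_{j,t}$ modulo $\pi$, for $j\ge1$. This is an embedding by proposition~\ref{criterion}. By proposition~\ref{window}, for $P\in\bX_n$ the only monomials that occur are the $\tau^{i+u}$ with $1\le i\le n$ and $\max(0,\rho-6g)\le fu+t\le\rho+1$. There are at most $n+\omega$ of them.

If $e\le p-1$, then $v(b_r)+p^r\ge p^r-r(p-1)\ge1$. So the matrices $\pi^{-1}L_{j,t}$ with $j\ge1$ are integral. The matrix $\pi^{-1}L_{1,0}$ has constant term $1$, so it has an integral inverse as a power series in $\tau$. Hence $\|P\|=|P\pi|$, and we take as coordinates the entries of $P\pi$ modulo $\pi$. They have degree at most $n$, and they have no constant term because $u_{0,0}>0$.

Now suppose that $\oX_n$ generates a submodule of rank at most $g-1$. Passing to the kernel of a nonzero coordinate lowers the rank by one, so some $g-1$ coordinates already embed this submodule. Lemma~\ref{rank} gives
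$$
(n-1)g\le\dim_k\oX_n\le(g-1)(n+\omega),
$$
that is, $n\le g+(g-1)\omega$.
\end{proof}

\section{Freeness of $\bX_\infty(A)$ as an $R\{\phi^*\}$-module}\label{sec-free}

An arbitrary lift of a basis of $\oX$ need not generate $\bX$, since Nakayama's lemma does not apply over $R\{\tau\}$. The next lemma produces good lifts. Its proof adapts Horrocks's argument for vector bundles on the projective line over a local ring \cite{Hor}.

\begin{lemma}\label{lift}
Let $Y$ be an $R\{\tau\}$-module which is the increasing union of finite free $R$-modules $Y_n$, for $n\ge n_0$, with $\tau Y_n\subset Y_{n+1}$. Let $\xi_1,\dots,\xi_g\in\overline Y$ and let $d_1\le\dots\le d_g\le n_0$ be integers. Suppose that for each $n\ge n_0$ the map $\overline Y_n\to\overline Y$ is injective, and that its image has the $k$-basis
\begin{equation}\label{basis}
\tau^j\xi_i\qquad(1\le i\le g,\quad 0\le j\le n-d_i).
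\end{equation}
Then $Y$ has an $R\{\tau\}$-basis of $g$ elements $y$, each with $y,\tau y,\dots,\tau^{n_0-d_g}y\in Y_{n_0}$.
\end{lemma}

\begin{proof}
We use induction on $g$ and, for fixed $g$, on $n_0-d_g$. If $g=0$, then $Y=0$.

Suppose $n_0>d_g$. The semilinear map $\tau:Y_{n_0}\to Y_{n_0+1}/Y_{n_0}$ is a map of finite free modules, and by (\ref{basis}) it is surjective modulo $\pi$. Its kernel $Y_{n_0-1}$ is therefore a direct summand whose reduction is the kernel modulo $\pi$. That kernel has the basis (\ref{basis}) with $n=n_0-1$. So we may lower $n_0$ by one and apply the induction hypothesis.

Suppose $n_0=d_g$, and lift $\xi_g$ to $y\in Y_{n_0}$. For each $n\ge n_0$, the elements $y,\dots,\tau^{n-n_0}y$ are part of an $R$-basis of $Y_n$. In particular $R\{\tau\}y$ is free. Let $Y_n'$ be the quotient of $Y_n$ by their span. The maps $Y'_n\to Y'_{n+1}$ are injective modulo $\pi$, hence injective, and their limit is $Y'=Y/R\{\tau\}y$. Thus $Y'$ satisfies the hypotheses with $\xi_1,\dots,\xi_{g-1}$, and so it has a basis in $Y'_{n_0}$. Lift this basis to $Y_{n_0}$ and adjoin $y$.
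\end{proof}

\begin{theorem}\label{free}
The $R\{\phi^*\}$-module $\bX_\infty(A)$ is free on $g$ characters of order at most $g+1+(g-1)\omega$.
\end{theorem}

\begin{proof}
The $R$-modules $\{\phi^{-n}(a_n):P\in\bX_n\}$ increase with $n$ and are uniformly bounded in $K^g$. So they stabilize, which means that $\bX_{n+1}=\bX_n+\tau\bX_n$ for large $n$. By lemma~\ref{rank}, there is then an $n_0$ such that
$$
\tau:\oX_n/\oX_{n-1}\to\oX_{n+1}/\oX_n
$$
is a bijection of $g$-dimensional spaces for all $n\ge n_0$. For $n\in\Z$ put
$$
F_n=\{\xi\in\oX:\ \tau^N\xi\in\oX_{n+N}\text{ for all large }N\}.
$$
Then $F_n\supset\oX_n$, with equality for $n\ge n_0$. Also $\xi\in F_n$ if and only if $\tau\xi\in F_{n+1}$. The intersection of the $F_n$ is finite dimensional and stable under $\tau$, so it is zero by proposition~\ref{count}. Thus $F_n=0$ for $n\ll0$.

The maps $\tau:F_{n-1}/F_{n-2}\to F_n/F_{n-1}$ are injective, and their images are subspaces because $k$ is perfect. Lift bases of their cokernels. We obtain $g$ elements $\xi_i\in F_{d_i}$, with $d_1\le\dots\le d_g$, such that (\ref{basis}) is a basis of $F_n$ for every $n$. For $n<d_g$ the space $\oX_n\subset F_n$ lies in a submodule of rank $g-1$. Proposition~\ref{count} therefore gives $d_g\le g+1+(g-1)\omega$.

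Enlarge $n_0$ so that $n_0\ge d_g$, and apply lemma~\ref{lift}. We get a basis of elements $P$ such that $\tau^{n_0-d_g}P$ has degree at most $n_0$. They have order at most $d_g$.
\end{proof}

\begin{corollary}\label{H}
The $R$-module $\bX_{\mathrm{prim}}(A)=\bX/\phi^*\bX$ is free of rank $g$, and $\bH(A)$ is free of rank between $g$ and $2g$.
\end{corollary}

\begin{proof}
The first statement follows from theorem~\ref{free}. By (\ref{ext}), $\bH(A)$ is an extension of a submodule of $R^g$ by $\bX_{\mathrm{prim}}(A)$.
\end{proof}

Since $g+1+(g-1)(6g+1)=6g^2-4g$, this proves theorem~\ref{main}. We also have $\omega\le2+\log_pe$, so over a fixed $R$ the bound is linear in $g$. Over $K$ it does not depend on $e$ at all.

\begin{corollary}\label{rational}
The $K\{\phi^*\}$-module $\bX_K$ has a basis of characters of orders $o_1,\dots,o_g\ge1$ with $\sum o_i\le2g$. In particular $o_i\le g+1$.
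\end{corollary}

\begin{proof}
Choose a basis adapted to the filtration by degree, as was done for the $F_n$. The sum of the degrees is the codimension of $\bX_K$, which is at most $2g$. Each degree is positive because $\bX_0=0$.
\end{proof}

\section{Optimality of the bound $g+1$}\label{sec-sharp}

From now on $q=p$ and $k$ is algebraically closed. Every unit of $R$ then has the form $u/\phi(u)$, so we may choose $\pi$ with $\phi(\pi)=\pi$. Put $\zeta_r=\pi^{p^r}$ and $L_j=L_{j,0}$. In all our examples the $b_r$ are fixed by $\phi$. In computing $PL_j$ we may therefore treat $\tau$ as a commuting variable, which we call $T$.

\begin{lemma}\label{obstruct}
Let $\alpha:K\{\tau\}^g\to K\{\tau\}$ be left linear and let $\gamma>0$. Suppose that $|\alpha(P)|\le\gamma$ for all $P\in\bX_n$, and that $|\alpha(P)|>\gamma\|P\|$ for some $P\in K\{\tau\}^g$. Then $\bX_n$ does not generate $\bX$.
\end{lemma}

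\begin{proof}
The first inequality holds on the submodule generated by $\bX_n$. The second is preserved when $P$ is replaced by $QP$ with $Q\ne0$. Since $\bX_K$ has finite codimension, we can choose $Q$ with $QP\in\bX_K$ and $\|QP\|=1$. Then $QP\in\bX$ by proposition~\ref{criterion}.
\end{proof}

Our examples are given as $p$-divisible groups, and we realize them by the following standard argument. A quasi-polarization of $\Gamma$ is an isogeny $\Gamma\to\Gamma^\vee$ that induces an alternating form on the Dieudonn\'e module.

\begin{lemma}\label{algebraize}
Let $R$ be finite over $W(\Fbar)$. Every $p$-divisible group $\Gamma$ over $R$ admitting a quasi-polarization is that of a projective abelian scheme over $R$.
\end{lemma}

\begin{proof}
The special fiber $\Gamma_0$ has a symmetric Newton polygon. Every such polygon is that of an abelian variety $B$ over $\Fbar$ (Honda--Serre; see \cite[\S5]{Oo1}). Polarize $B$. Over an algebraically closed field, quasi-polarized $p$-divisible groups with the same Newton polygon are isogenous compatibly with their forms \cite[\S3]{Oo2}. After changing $B$ by an isogeny and multiplying the forms by powers of $p$, we may thus assume that $B[p^\infty]\simeq\Gamma_0$ as quasi-polarized groups. The Serre--Tate theorem lifts $B$ and its polarization to a formal abelian scheme with $p$-divisible group $\Gamma$. It is projective by Grothendieck's existence theorem.
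\end{proof}

\subsection{The formal groups $G_{d,h}$}
Let $0<d<h$. Define power series $\lambda_0,\dots,\lambda_{h-1}$ in $x=(x_0,\dots,x_{d-1})$, without constant terms, by
\begin{align*}
\lambda_0&=x_0-p^{-1}\lambda_{h-1}(x^p),\\
\lambda_a&=x_a+p^{-1}\lambda_{a-1}(x^p)&&(0<a<d),\\
\lambda_a&=\lambda_{a-1}(x^p)&&(d\le a<h).
\end{align*}
Call an integer \emph{marked} if its residue modulo $h$ lies in $\{0,\dots,d-1\}$. Let $\nu(a,r)\le r$ be the number of marked integers in $(a-r,a]$. With the indices of the variables read modulo $h$, we have
\begin{equation}\label{lambda}
\lambda_a=\sum_{r\ge0,\ a-r\text{ marked}}\pm\,p^{-\nu(a,r)}\,x_{a-r}^{p^r},
\end{equation}
with one factor $-1$ for each multiple of $h$ in $(a-r,a]$.

By Honda's theory (\cite{Hon}, \cite[chapter V, \S2]{Fon}), the vector $(\lambda_0,\dots,\lambda_{d-1})$ is the logarithm of a formal group $G_{d,h}$ over $\Z_p$ of height $h$. Its rational Dieudonn\'e module has as a basis the classes of $\lambda_0,\dots,\lambda_{h-1}$ modulo bounded series. The Frobenius $F$ acts by $\lambda(x)\mapsto\lambda(x^p)$, and the first $d$ classes span the Hodge filtration.

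Take $d=g$ and $h=2g$. Consider the alternating form with $\langle\lambda_a,\lambda_{g+a}\rangle=1$ for $a<g$, all other pairs of basis vectors being orthogonal. It satisfies $\langle F\lambda,F\lambda'\rangle=p\langle\lambda,\lambda'\rangle$, and the Hodge filtration is Lagrangian. The filtered Dieudonn\'e module is a fully faithful functor on $p$-divisible groups up to isogeny \cite[chapter IV]{Fon}, so a multiple of the form is a quasi-polarization. By lemma~\ref{algebraize} and base change, there is a projective abelian scheme $A_g$ over $R$ with formal group $G_{g,2g}$.

\subsection{Proof of theorem~\ref{sharp}}
Let $A=A_g$. For $P=(P_0,\dots,P_{g-1})\in K[T]^g$, put
$$
y_a=p^{-a}T^aP_a,\qquad \mu_j=\sum_{a<g}y_a\zeta_a^j\quad(j\ge0).
$$
By (\ref{lambda}), the $x_0$-entry of $PL_0$ is $\mu_0\sum_u(-T^{2g}/p^g)^u$. If $P\in\bX$, this series is integral by proposition~\ref{criterion}. So $\mu_0$ is the product of $p^g+T^{2g}$ and a bounded series. Rescaling and reducing modulo $\pi$, we find:
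\begin{equation}\label{mass}
\parbox{0.8\textwidth}{if $P\in\bX$ and $\mu_0\ne0$, then the coefficients of $1,T,\dots,T^{2g-1}$ in $\mu_0$ have absolute value less than $|\mu_0|$.}
\end{equation}

(1): For $P\in\bX_g$ the polynomial $\mu_0$ has degree less than $2g$, so it vanishes by (\ref{mass}). But $P\mapsto\mu_0$ is a left linear surjection onto $K\{\tau\}$. It cannot vanish on $\bX_K$, which has finite codimension.

(2): Put $M=\sup_{j\ge1}|\mu_j|$. We first show that $\|P\|=M$ for all $P$. Let
$$
N_a(Z)=Z\prod_{b<g,\ b\ne a}(Z-\zeta_b),\qquad s_a=v(N_a(\zeta_a))=\sum_{b<g}p^{\min(a,b)} .
$$
Then $y_aN_a(\zeta_a)$ is an $R$-linear combination of $\mu_1,\dots,\mu_g$, so $|\pi^{s_a}y_a|\le M$. We also have
\begin{equation}\label{sa}
e+p^{a-1}\ge s_a\qquad(1\le a<g).
\end{equation}
For $g=2$ this is the assumption $e\ge p$. For $g\ge3$, minimality of $g$ gives $e>p^g-g$. Then (\ref{sa}) follows from $p^{a-1}\ge a$ and $s_a\le s_{g-1}-(g-1-a)\le p^g-g+a$. The case $a=g-1$ of (\ref{sa}) shows that $e\ge p^{g-1}$.

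The terms $r=a$ of (\ref{lambda}) contribute $\mu_j$ to the $x_0$-entry of $PL_j$. Every other term of $PL_j$ is $y_a$ times a power of $T$ times $\theta=\pm p^{a-\nu(a,r)}\zeta_r^j$. Let $j\ge1$. If $r<a$, the term is not in the $x_0$-entry, and
$$
v(\theta)\ge(a-r)e+p^r\ge e+p^{a-1}\ge s_a .
$$
If $r>a$, then $r=a+g+i$ with $i\ge1$, and $\nu(a,r)\le a+i$. Since $e\le p^{g+1}-g$,
$$
v(\theta)\ge p^{a+g+i}-ie\ge gp^a\ge s_a .
$$
The middle inequality is strict for $i\ge2$, and so for all such terms in the $x_0$-entry. This proves $\|P\|=M$.

Now let $P\in\bX$, so that $\mu_j$ is integral for $j\ge1$. Put $N(Z)=\prod_{b<g}(Z-\zeta_b)$ and $\alpha(P)=N_0(\zeta_0)P_0$. Both $N_0$ and $N$ are congruent to $Z^g$ modulo $\pi$. Therefore, modulo $\pi R[T]$,
$$
\alpha(P)=\sum_ay_aN_0(\zeta_a)\equiv\mu_g,\qquad 0=\sum_ay_aN(\zeta_a)\equiv\mu_g+N(0)\mu_0 .
$$
By (\ref{mass}), the reduction of $\alpha(P)$ is divisible by $T^{2g}$. Hence $|\alpha(P)|\le|\pi|$ on $\bX_{2g-1}$.

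On the other hand, take $y_a=T^{g-1}/N_a(\zeta_a)$. For $j\ge1$, the polynomial $\mu_j$ is $T^{g-1}$ times the complete symmetric polynomial of degree $j-g$ in the $\zeta_a$. So $\|P\|\le1$, while $|\alpha(P)|=1$. Lemma~\ref{obstruct} applies with $\gamma=|\pi|$. The last assertion of the theorem follows from theorem~\ref{main} and $2g-1\ge g+1$. \qed

\section{Characters of nearly quadratic order}\label{sec-quad}

We will find linear forms $\alpha,\beta$ such that integrality of $P$ forces $\alpha(P)$ to be close to $T^N\beta(P)$, with $N$ large. The point of the construction is that $l$ consecutive moments of a single measure can impose $l$ relations of this kind at once. We treat the linear algebra first and then realize it by a formal group.

\subsection{Networks}
Fix a subfield $K_0\subset K$ and $z\in K_0$ with $0<|z|<1$, and put $z_r=z^{p^r}$. A \emph{form} will mean a linear form with coefficients in $K_0$, evaluated on vectors with entries in $K[T^{\pm1}]$.

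A \emph{network} in $m$ variables, of depth $s$, consists of forms $c_0,\dots,c_s$ and a finite list of \emph{delays}. A delay is a triple $(\alpha,\beta,d)$ of two forms and an integer $d\ge0$, its \emph{length}. Its \emph{defect} at $P\in K[T^{\pm1}]^m$ is $\alpha(P)-T^d\beta(P)$. Let $\Delta(P)$ be the vector of all the defects, and put
$$
\mu_j(P)=\sum_{r=0}^sz_r^jT^rc_r(P)\quad(j\in\Z),\qquad M(P)=\sup_{j\ge1}|\mu_j(P)|,
$$
$$
\kappa=|z_s|^{-1},\qquad [P]=\max\big(M(P),\kappa|\Delta(P)|\big).
$$
Fix positive integers $n$ and $N$. A network whose variables include $P_0,\dots,P_n$ is \emph{good} if:
\begin{enumerate}
\item[(N1)] all its forms have absolute value at most $\kappa$;
\item[(N2)] $|P|\le\kappa[P]$ and $|P_0-T^NP_n|\le[P]$ for all $P$;
\item[(N3)] every prescribed vector $\Delta$ of defects is $\Delta(P)$ for some $P$ with $|P|\le\kappa|\Delta|$;
\item[(N4)] there is a $P$ with $\Delta(P)=0$ and $M(P)<|P_0|$.
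\end{enumerate}

\begin{lemma}\label{bundle}
Suppose that a good network has delays $(\alpha_j,\beta_j,d_j)$, for $1\le j\le l$, with $1\le d_1<\dots<d_l$. Then there is a good network in $m+l$ variables, of depth $s+d_l+3l+3$, in which these are replaced by delays of lengths $0,1,\dots,l-1$ and the other delays are unchanged.
\end{lemma}

\begin{proof}
\emph{Construction.} Put $u=s+d_l+l+3$ and
$$
\eta=z_s^{l+4},\qquad y_j=z_{u-d_j},\qquad\sigma_j=\prod_{i=j}^l\frac{\eta}{y_i},
$$
with $\sigma_j=1$ for $j>l$. Since $p^{l+3}\ge2l+8$, we have $|y_j|\le|\eta|^2$, and hence $|y_i/y_j|\le|\eta|^2$ for $i<j$. So $|\sigma_j|\ge|\eta|^{-1}$ for $j\le l$, and
\begin{equation}\label{diag}
|\sigma_iy_i^{j-i}|\le|\eta\sigma_j|\qquad(1\le i\le l,\quad j\ge1,\quad j\ne i).
\end{equation}
Indeed, $\sigma_iy_i^{j-i}/\sigma_j$ equals $\prod_{a=j}^{i-1}y_a/(\eta y_i)$ if $j<i$, and $\prod_{a=i}^{j-1}\eta y_i/y_a$ if $i<j\le l+1$. Larger $j$ follow from the case $j=l+1$.

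Define forms $\beta'_0,\dots,\beta'_{l-1}$ by requiring that $B_j=\sum_{i<l}z_{u+i}^j\beta'_i$ equal $\sigma_j\beta_j$ for $1\le j\le l$. Then
\begin{equation}\label{tail}
|B_j|\le\kappa\,|\eta|\,|z_u|^{j-l-1}\qquad(j\ge1).
\end{equation}
For $j\le l$ this holds because $|y_i|\ge|z_u|$. It follows for $j>l$ from the linear recurrence satisfied by the $B_j$, in which the coefficient of $B_{j-a}$ has absolute value at most $|z_u|^a$.

The new network has variables $P'=(P,t_0,\dots,t_{l-1})$ and depth $u+2l$. Its new delays are $(\beta'_i,t_i,i)$ for $0\le i<l$. Its nonzero forms $c'_r$ are
$$
c'_r=z_r^{-l}c_r\quad(r\le s),\qquad c'_{u-d_j}=\sigma_jy_j^{-j}\alpha_j,\qquad c'_{u+i}=-t_i .
$$
We use primes for the quantities attached to it.

\emph{The new moments.} Replacing each $T^it_i$ by $\beta'_i(P)$ changes $\mu'_j(P')$ by at most $|\Delta'(P')|$, for $j\ge1$. The result is
$$
\tilde\mu_j(P)=\mu_{j-l}(P)+\sum_{i=1}^l\sigma_iy_i^{j-i}T^{u-d_i}\alpha_i(P)-T^uB_j(P).
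$$
Note that $|\mu_{j-l}(P)|\le\kappa^l|P|$ and $|\eta|=\kappa^{-l-4}$. Write $\Delta_j$ for the defect of $(\alpha_j,\beta_j,d_j)$. By (\ref{diag}) and (\ref{tail}),
\begin{equation}\label{newmoments}
\tilde\mu_j(P)=\begin{cases}\sigma_jT^{u-d_j}\big(\Delta_j(P)+\varepsilon_j(P)\big)&\text{if }1\le j\le l,\\ \mu_{j-l}(P)+\varepsilon_j(P)&\text{if }j>l,\end{cases}
\end{equation}
where $\varepsilon_j$ is linear and $|\varepsilon_j(P)|\le\kappa^{-4}|P|$.

(N1): Put $\kappa_1=|z_{u+l-1}|^{-1}$. Then $\kappa_1\ge\kappa^{2l+8}$ and $\kappa'\ge\kappa_1^{2l+2}$. Lagrange interpolation gives $|\beta'_i|\le\kappa_1^{2l}\kappa$, and we have $|\sigma_jy_j^{-j}|\le\kappa_1^{l+1}$. So all the forms have absolute value at most $\kappa'/\kappa$.

(N2): We have $|\tilde\mu_j(P)|\le[P']'$ for $j\ge1$. By (\ref{newmoments}) and the old (N2),
$$
[P]\le\max\big([P']',\kappa^{-3}|P|\big)\le\max\big([P']',\kappa^{-2}[P]\big).
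$$
Hence $[P]\le[P']'$. Also $|t_i|\le\max(|\Delta'(P')|,\kappa'\kappa^{-1}|P|)\le\kappa'[P']'$.

(N3): By the old (N3), choose $P$ with the prescribed defects at the unchanged delays and with all $\Delta_j(P)=0$. Then solve for the $t_i$. The bound follows from $|\beta'_i|\le\kappa'/\kappa$.

(N4): Let $E^0$ be given by the old (N4), and put $M_0=M(E^0)$. Then $0<|E^0|\le\kappa M_0$. By the old (N3), choose successively $E^1,E^2,\dots$, with zero defect at the unchanged delays, such that
$$
\Delta_j(E^{a+1})=-\varepsilon_j(E^a)\quad(1\le j\le l),\qquad|E^{a+1}|\le\kappa^{-3}|E^a| .
$$
Put $P=E^0+\dots+E^a$. Then $|P-E^0|\le\kappa^{-2}M_0$, so $M(P)=M_0<|P_0|$. For $j\le l$ we have $\Delta_j(P)+\varepsilon_j(P)=\varepsilon_j(E^a)$, which tends to zero as $a$ grows. So for large $a$, (\ref{newmoments}) gives $|\tilde\mu_j(P)|\le M_0$ for all $j\ge1$. Finally put $t_i=T^{-i}\beta'_i(P)$.
\end{proof}

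\begin{proposition}\label{network}
Let $t\ge1$. There are integers $m,s,N$, depending only on $t$, with $m+s\le26\,t2^t$ and $N>t4^t$, and there are forms $c_0,\dots,c_s,\alpha,\beta$ in $m$ variables, such that $|c_r|\le\kappa$ and
\begin{enumerate}
\item $|P|\le\kappa M(P)$ and $|\alpha(P)-T^N\beta(P)|\le M(P)$ for all $P$;
\item $M(P)<|\alpha(P)|$ for some $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $n=2^t$ and $N=\sum_{j=1}^n(tn+j)$. Start with the network of depth $0$ in the variables $P_0,\dots,P_n$, with $c_0=P_0$ and with the delays $(P_{j-1},P_j,tn+j)$ for $1\le j\le n$. Here $M(P)=\kappa^{-1}|P_0|$, and (N1)--(N4) are immediate.

Each use of lemma~\ref{bundle} increases the number of variables plus the depth by at most $8d_l$. Apply it first to all $n$ delays. This leaves one group of delays, of lengths $0,\dots,2^t-1$. Given a group of lengths $0,\dots,2^i-1$, apply the lemma to its longer half. This gives two groups of lengths $0,\dots,2^{i-1}-1$, at a cost of at most $8\cdot2^i$. After $t$ such rounds, each costing at most $8n$ in total, all $n$ delays have length $0$. The number of variables plus the depth is then at most
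$$
n+1+8(t+1)n+8tn\le26\,tn .
$$

The defects are now forms, and they are independent by (N3). Restrict the forms $c_r$, $\alpha=P_0$ and $\beta=P_n$ to their common kernel. Take coordinates on the kernel from a basis of its lattice of integral vectors, so that $|P|$ is unchanged. Then (1) and (2) are (N2) and (N4).
\end{proof}

\subsection{Realization by a formal group}
The following lemma is an explicit case of the description of lifts of a formal group by their logarithms \cite{Hon,Fon}.

\begin{lemma}\label{deform}
For $0\le a<d$, let $\ell_a$ be $\lambda_a$ plus an $R$-linear combination of $\lambda_d,\dots,\lambda_{h-1}$. Then $\ell=(\ell_a)$ is the logarithm of a formal group over $R$ which is congruent to $G=G_{d,h}$ modulo $p$.
\end{lemma}

\begin{proof}
Since $\nu(a,r)\le r$, we have $\lambda_a(x+pu)-\lambda_a(x)\in p\Z_p[[x,u]]$. Also $G(x,y)^{p^i}\equiv G(x^{p^i},y^{p^i})\bmod p$. So every $\lambda_a$ is additive for $G$ modulo $p$. Both sides of the equation
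$$
\frac{\ell(G(x,y)+pu)-\ell(G(x,y))}{p}=\frac{\ell(x)+\ell(y)-\ell(G(x,y))}{p}
$$
therefore have coefficients in $R$. The left side is $u$ plus terms of degree at least $2$, and the right side has no constant term. By the formal implicit function theorem there is a solution $u\in R[[x,y]]^d$. Then $G(x,y)+pu$ is the group law with logarithm $\ell$.
\end{proof}

\subsection{Proof of theorem~\ref{quad}}
Let $m,s,N$ be as in proposition~\ref{network}, and put
$$
b=m+1+s,\qquad e=p^{b+3},\qquad d=m+1,\qquad h=m+2b+8\le83\,t2^t .
$$
Let $R=W(\Fbar)[\pi]$, with $\pi^e=p$ and $\phi(\pi)=\pi$. Apply the proposition with $K_0=\mathbb Q_p(\pi)$ and $z=\zeta_{m+1}$. Thus $z_r=\zeta_{m+1+r}$, $\kappa=|\zeta_b|^{-1}$ and $|p|\le\kappa^{-8}$.

Let $\theta_{a,r}$, for $0\le a<m$, be the coefficients of the form $\zeta_b^2c_r/(z_r-\zeta_m)$. They are integral. By lemma~\ref{deform}, the series
$$
\ell_a=\lambda_a+\sum_{r=0}^s\theta_{a,r}\lambda_{m+1+r}\quad(0\le a<m),\qquad\ell_m=\lambda_m
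$$
form the logarithm of a formal group $\Gamma$ over $R$ of height $h$. The $p$-divisible group $\Gamma\times\Gamma^\vee$ has the hyperbolic quasi-polarization, so by lemma~\ref{algebraize} it comes from a projective abelian scheme of dimension $h$. Let $A$ be the product of that scheme with any number of elliptic curves. Then $\hat A=\Gamma\times\Gamma'$ for some $\Gamma'$, and the norm of a symbol is the larger of the norms of its two components.

We compute the norm of a component $(P,P_m)$ on $\Gamma$, where $P=(P_0,\dots,P_{m-1})$. Consider the terms of $p^m\lambda_a(\pi^jx)$ in (\ref{lambda}), for $a\le b$ and $j\ge1$. A term with $r\le a$ is divisible by $p$ unless $a\ge m$ and $r=a$, in which case it is $\zeta_a^jx_0^{p^a}$. A term with $r>a$ has $r\ge h-m=2b+8$, and its valuation is at least $p^r-re\ge e$. So, up to an error of at most $|p|\,|(P,P_m)|$, the vector $p^m(P,P_m)L_j$ has the single nonzero entry $I(Z^j)$, where
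$$
I(\varphi)=T^mP_m\,\varphi(\zeta_m)+\zeta_b^2\,T^{m+1}\sum_{r=0}^sT^rc_r(P)\frac{\varphi(z_r)}{z_r-\zeta_m}\qquad(\varphi\in R[Z]).
$$
The polynomials $Z$ and $Z^j(Z-\zeta_m)$, for $j\ge1$, span $ZR[Z]$. Therefore
$$
\sup_{j\ge1}|I(Z^j)|=\max\big(|I(Z)|,\kappa^{-2}M(P)\big).
$$
Call this number $J$. Then $|P|\le\kappa^3J$ by proposition~\ref{network}(1), and $|P_m|\le\kappa\max(|I(Z)|,|P|)\le\kappa^4J$. The error is thus at most $\kappa^{-4}J$, so $|p|^m\|(P,P_m)\|=J$. With $\gamma=\kappa^2|p|^m$, we conclude that
\begin{equation}\label{compare}
M(P)\le\gamma\,\|(P,P_m)\|,\quad\text{with equality if } I(Z)=0 .
\end{equation}

For a character of order less than $N$, the polynomials $\alpha(P)$ and $T^N\beta(P)$ have no monomial in common. Hence
$$
|\alpha(P)|\le|\alpha(P)-T^N\beta(P)|\le M(P)\le\gamma .
$$
On the other hand, take $P$ as in proposition~\ref{network}(2), choose $P_m$ with $I(Z)=0$, and multiply by a power of $T$ to get polynomials. Take the component on $\Gamma'$ to be zero. By (\ref{compare}), $|\alpha(P)|>\gamma\|(P,P_m)\|$. Since $\alpha$ has coefficients fixed by $\phi$, it is left linear, and lemma~\ref{obstruct} shows that $\bX_{N-1}$ does not generate $\bX$.

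Given $g\ge166$, let $t$ be the largest integer with $83\,t2^t\le g$, and take $A$ of dimension $g$. Then $g<332\,t2^t$ and $t\le\log_2g$, so
$$
N>\frac{(t2^t)^2}{t}\ge\frac{g^2}{332^2\log_2g}.
$$
For $2\le g<166$ the right side is less than $1$, and the assertion holds for any $A$ because $\bX_0=0$. \qed

\end{document}
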